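\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,mathtools}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Infinite families of quantum $q$-series identities]{Bailey pairs and quantum $q$-series identities: a characterization of the infinite families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dousse and Lovejoy used the Bailey chain to construct four infinite families of $q$-series identities at roots of unity. We give a necessary and sufficient condition for such a family to hold, allowing arbitrary sequences at both ends of the chain and arbitrary bases $q^d$ and $q^{d'}$ on the two sides. The condition is that two products of Bailey pairs agree for generic $q$. We also prove two explicit families, with seven and five free parameters, which hold at every root of unity and together contain the four families of Dousse and Lovejoy.
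\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper we write
\[
(a)_n=(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i),\qquad \qb{n}{k}=\qb{n}{k}_q=\frac{(q)_n}{(q)_k(q)_{n-k}},\qquad \ep_n=\ep_n(q)=(-1)^nq^{\binom{n+1}{2}},
\]
and $(a_1,\dots,a_r)_n=(a_1)_n\cdots(a_r)_n$. Cohen \cite{Co} discovered that
\begin{align}
\sum_{n\ge0}(q^2;q^2)_nq^{n+1}&=\sum_{n\ge0}(-1)^n(q^{-1};q^{-1})_n &&\text{at all roots of unity},\label{C1}\\
\sum_{n\ge0}(q^2;q^2)_nq^{n+1}&=\sum_{n\ge0}(q;q^2)_n &&\text{at roots of unity of odd order},\label{C2}
\end{align}
along with a companion for even order. Bryson, Ono, Pitman, and Rhoades \cite{BOPR} found that $\sum(q)_n^2q^{n+1}=\sum(q^{-1};q^{-1})_n$ in the same sense. Lovejoy \cite{Lo} named these \emph{quantum $q$-series identities} and derived many more from classical transformations. Other examples appear in \cite{FM}, and multisum examples arising from knots in \cite{HL}.

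Recently Dousse and Lovejoy \cite{DL} placed each of the four classical identities in an infinite family. To describe their results, for $q$ a primitive $N$th root of unity and $m\ge1$ let
\begin{equation}\label{S}
S_m(w_n\mid g_n;a,q)=\sum_{N-1\ge n_m\ge\cdots\ge n_1\ge0}w_{n_m}\,g_{n_1}\prod_{i=1}^{m-1}a^{n_i}q^{n_i^2}\qb{n_{i+1}}{n_i}.
\end{equation}
We call $w$ the \emph{weight} and $g$ the \emph{seed}, and we omit $a$ when it equals the base. The upper bound is always one less than the order of the base. A quotient $(c)_{n_m}/(c)_{n_1}$ in a summand is to be read as $(cq^{n_1})_{n_m-n_1}$. Theorems 1.1 and 1.2 of \cite{DL} state that
\begin{equation}\label{DL12}
S_m\big((xq)_nq^{n+1}\mid(yq)_n;q\big)=S_m\big(x^{N-1-n}(xq)_n\mid y^n/\ep_n;q\big)
\end{equation}
for $(x,y)=(1,1)$ and, if $N$ is even, for $(x,y)=(-1,1)$. Next put
\begin{align*}
X_m(y)&=S_m\big((-1)^n(-q)_n\mid (yq)_n/(-q)_n;q\big),\\
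Y_m(y)&=S_m\big((-1)^nq^{-(n+1)^2}(-q^2)_{2n}\mid (yq^2;q^2)_n/(-q^2)_{2n};q^2\big),\\
Z_m(y)&=S_m\big((-1)^nq^{-n^2}(-q)_{2n}\mid (yq;q^2)_n/(-q)_{2n};q^2\big).
\end{align*}
Theorems 1.3 and 1.4 of \cite{DL} state that $X_{2m-1}(1)=Y_m(1)$ and, if $N$ is odd, that $Y_m(1)=Z_m(1)$. The proofs rest on five particular Bailey pairs and two changes of base from \cite{BIS}.

Our aim is to determine when a family of this kind exists. A \emph{datum} $(f,g,d)$ consists of two arbitrary sequences $f,g$ in $\mathbb C(q)$ and a nonzero integer $d$. With $Q=q^d$, define
\begin{equation}\label{A}
\wh g_k=\sum_{n=0}^k\frac{(Q^{-k},Q^{k+1};Q)_n}{(Q;Q)_n}Q^ng_n,\qquad A_k=\frac1d\,(Q^{-k}-Q^{k+1})\,\wh f_k\,\wh g_k\in\mathbb C(q).
\end{equation}
Up to normalization, $(\wh g,g)$ and $(\wh f,f)$ are Bailey pairs. If $\zeta$ is a root of unity and $\xi=\zeta^d$ has order $N$, set
\begin{equation}\label{T}
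T_m(\zeta)=S_m\big(\ep_n(\xi)f_{N-1-n}(\zeta)\mid g_n(\zeta);\xi\big).
\end{equation}
Sums with a $q$-hypergeometric weight have this form. Indeed, suppose that $w_n=\rho(Q)\cdots\rho(Q^n)$, where $\rho(X)$ is rational in $q$ and $X$. If we take $1/f_n=\ep_n(Q)\rho(Q^{-1})\cdots\rho(Q^{-n})$, then
\begin{equation}\label{ST}
S_m(w_n\mid g_n;\xi)=w_{N-1}(\zeta)\,T_m(\zeta),
\end{equation}
provided the numerator and denominator of $\rho$ are nonzero at $q=\zeta$, $X=\xi^i$ for $0<i<N$. All the weights of Dousse and Lovejoy satisfy this at roots of odd order.

Let $(f',g',d')$ be a second datum, with corresponding $A'_k$, $N'$ and $T'_m$. We call $\zeta$ \emph{admissible} if none of the $f_n,g_n,f'_n,g'_n$ with $n<\operatorname{lcm}(N,N')$ has a pole at $\zeta$.

\begin{theorem}\label{main}
For positive integers $r$ and $r'$, consider the identities
\begin{equation}\label{family}
T_{r\ell+1}(\zeta)=T'_{r'\ell+1}(\zeta)\qquad(\ell\ge0)
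\end{equation}
and the condition
\begin{equation}\label{crit}
rd=r'd'\qquad\text{and}\qquad A_k=A'_k\quad\text{for all }k\ge0.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{crit} holds, then \eqref{family} holds for every $\ell$ and every admissible root of unity.
\item[(ii)] Suppose that some $A_k$ is nonzero and that all roots of unity of prime order $p>p_0$ are admissible. If \eqref{family} holds at these roots for a set of $\ell$ of positive upper density, then \eqref{crit} holds.
\item[(iii)] If in {\rm(ii)} the right-hand side of \eqref{family} is multiplied by arbitrary numbers $c(\zeta)$ independent of $\ell$, then $rd=r'd'$ and there is a $C\in\mathbb C(q)$ with $A_k=CA'_k$ for all $k$.
\end{enumerate}
\end{theorem}

Part (iii) accounts for the factor $w_{N-1}(\zeta)$ in \eqref{ST}. Thus every such family, however it was found, comes from an identity between Bailey pairs for generic $q$. The lengths of the two sums must grow in inverse proportion to $d$ and $d'$, as they do in $X_{2m-1}=Y_m$. In particular, no nontrivial family of this type equates a chain in base $q$ with one in base $q^{-1}$.

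For series which truncate of their own accord, positive density is more than we need.

\begin{theorem}\label{finite}
Let $w_n,g_n,w'_n,g'_n\in\mathbb Z[q^{\pm1}]$, with $w_n$ divisible by $(q^d;q^d)_n$ and $w'_n$ by $(q^{d'};q^{d'})_n$. If
\[
S_{r\ell+1}(w_n\mid g_n;q^d)=S_{r'\ell+1}(w'_n\mid g'_n;q^{d'})
\]
holds at all roots of unity for infinitely many $\ell$, then it does so for every $\ell\ge0$.
\end{theorem}

The weight and the seed enter \eqref{A} symmetrically, which suggests putting free parameters in both. This leads to the next two results. They are identities of rational functions in the parameters, and the parameter $a$ of the chain is free as well.

\begin{theorem}\label{seven}
Let $m\ge1$, let $q$ be a primitive $N$th root of unity, and put $a=tbc/q$. Then
\begin{multline*}
S_m\bigg(\frac{(tuv/q^2,tb,tc)_n}{(tu,tv)_n}q^n\,\bigg|\,\frac{(ty,tz)_n}{(tyz,tb,tc)_n};a,q\bigg)\\
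=t^{N-1}\frac{(u,v)_{N-1}}{(tu,tv)_{N-1}}\,S_m\bigg(\frac{(tuv/q^2,b,c)_n}{(u,v)_n}q^n\,\bigg|\,\frac{(y,z)_n}{(tyz,b,c)_n};a,q\bigg).
\end{multline*}
\end{theorem}

\begin{theorem}\label{five}
Let $m\ge1$ and let $q$ be a primitive $N$th root of unity. Then
\begin{multline*}
S_{2m-1}\bigg(\frac{(-a)_n(uv/q;q^2)_n}{(u,v)_n}q^n\,\bigg|\,\frac{(y,z)_n}{(-a)_n(yzq;q^2)_n};a,q\bigg)\\
=\frac{\kappa\,(q-u)(q-v)}{q(1-u)(1-v)}\,S_m\bigg(\frac{(-aq)_{2n}(uv/q;q^2)_n}{(uq^2,vq^2;q^2)_n}q^{2n}\,\bigg|\,\frac{(yq,zq;q^2)_n}{(-aq)_{2n}(yzq;q^2)_n};a^2,q^2\bigg),
\end{multline*}
where $\kappa=1$ if $N$ is odd, while if $N=2M$,
\[
\kappa=\frac{1+u^Mv^M}{(1+u^M)(1+v^M)}\left(\frac{u^M+v^M}{1+u^Mv^M}-a^{N(m-1)}\frac{y^M+z^M}{1+y^Mz^M}\right).
\]
\end{theorem}

For $m=1$, Theorem \ref{seven} is Sears' ${}_4\phi_3$ transformation with terminating parameter $q^{1-N}=q$, in the spirit of \cite{Lo}. Specializing the parameters gives the four theorems of Dousse and Lovejoy with free variables and without restrictions on parity.

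\begin{corollary}\label{cor}
Let $m\ge1$ and let $q$ be a primitive $N$th root of unity. Then \eqref{DL12} holds for all $x$ and $y$, and
\begin{equation}\label{XYZ}
Y_m(y)=(-1)^{N-1}Z_m(y),\qquad X_{2m-1}(y)=\begin{cases}Y_m(y),&N\text{ odd},\\ y^{N/2}\,Y_m(y),&N\text{ even}.\end{cases}
\end{equation}
For odd $N$ we also have
\begin{equation}\label{newC2}
S_m\bigg((q^2)_{2n}q^{2n+1}\,\bigg|\,\frac{q^{-n}}{(q^3;q^2)_n};q^2\bigg)=S_m\bigg((q)_{2n}q^{2n}\,\bigg|\,\frac{q^{-2n}}{(q^2;q^2)_n};q^2\bigg).
\end{equation}
\end{corollary}

The extensions of \eqref{C1} and \eqref{C2} in \cite{DL} need the imposed upper bound $N-1$. The case $(x,y)=(1,-1)$ of \eqref{DL12} extends \eqref{C1}, and \eqref{newC2} extends \eqref{C2}. In these two families the upper bound can be dropped, since all further terms vanish.

We note what is not settled here. Outside the setting of Theorem \ref{finite}, we do not know whether infinitely many $\ell$ suffice in Theorem \ref{main}(ii) for $q$-hypergeometric data. We do not list all $q$-hypergeometric solutions of \eqref{crit}. Also, weights such as $(q^{n+1})_n$, treated in \cite{LOS}, vanish too early for \eqref{ST} to apply.

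Section 2 contains the facts about Bailey pairs that we need. Theorems \ref{main} and \ref{finite} are proved in Section 3, and the explicit identities in Section 4.

\section{The Bailey lemma and products of Bailey pairs}
Sequences $(\alpha_n,\beta_n)$ form a Bailey pair relative to $a$ when $\beta_n=\sum_{k=0}^n\alpha_k/\big((q)_{n-k}(aq)_{n+k}\big)$. Put $g_n=(q)_n\beta_n$ and
\[
e_n(k)=e_n(k;a)=\frac{(q^{-k},aq^k)_n}{(q)_n}q^n=\qb{k}{n}\ep_nq^{-nk}(aq^k)_n,\qquad \wh g_k=\sum_{n\ge0}e_n(k)g_n.
\]
Note that $e_n(k)=0$ for $n>k$. Andrews' inversion formula \cite{An} reads
\begin{equation}\label{inv}
\alpha_k=\frac{(1-aq^{2k})(a)_k}{(1-a)(q)_k}(-1)^kq^{\binom k2}\,\wh g_k.
\end{equation}
We call $\wh g$ the \emph{transform of $g$ relative to $a$}. In this notation the Bailey lemma \cite{An} and its limiting case $b,c\to\infty$ are as follows.

\begin{lemma}\label{Bailey}
Let $t=aq/bc$ and
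\[
(B_{b,c}\,g)_n=\frac1{(tb,tc)_n}\sum_{j=0}^n\qb nj(b,c)_j(t)_{n-j}t^jg_j,\qquad (Bg)_n=\sum_{j=0}^n\qb nja^jq^{j^2}g_j.
\]
Then $B_{b,c}$ multiplies $\wh g_k$ by $t^k(b,c)_k/(tb,tc)_k$, and $B$ multiplies it by $a^kq^{k^2}$. In particular, $B$ and $B_{b,c}$ commute.
\end{lemma}

For generic $a,b,c$ none of the coefficients involved has a pole at a root of unity $q$, so the lemma remains true there. By definition,
\begin{equation}\label{SB}
S_m(w_n\mid g_n;a,q)=\sum_{n=0}^{N-1}w_n(B^{m-1}g)_n.
\end{equation}

We shall use the $q$-Pfaff--Saalsch\"utz sum \cite[(II.12)]{GR},
\begin{equation}\label{PS}
\sum_{s=0}^J\frac{(q^{-J},x_1,x_2)_s}{(q,x_3,x_1x_2q^{1-J}/x_3)_s}q^s=\frac{(x_3/x_1,x_3/x_2)_J}{(x_3,x_3/x_1x_2)_J}.
\end{equation}
Since $\qb nj(t)_{n-j}t^j=(t)_n(q^{-n})_jq^j/(q,q^{1-n}/t)_j$, the case $(x_1,x_2,x_3)=(y,z,tyz)$ shows that
\begin{equation}\label{seed}
B_{b,c}\quad\text{sends}\quad\frac{(y,z)_n}{(tyz,b,c)_n}\quad\text{to}\quad\frac{(ty,tz)_n}{(tyz,tb,tc)_n}.
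\end{equation}
For $q$ a primitive $N$th root of unity and $0\le n<N$ we have the elementary relations
\begin{equation}\label{refl}
(x)_N=1-x^N,\qquad (x)_{N-1-n}=(x)_{N-1}\frac{\ep_n(q/x)^n}{(q^2/x)_n},\qquad (q)_n(q)_{N-1-n}=N\ep_n.
\end{equation}

The next two lemmas concern $a=q$ with $q$ an indeterminate. Up to normalization, the first is a multiplication rule used by Habiro \cite[Section 8]{Ha2}.

\begin{lemma}\label{product}
For $a=q$ and all $i,j,k\ge0$,
\[
e_i(k)e_j(k)=\sum_{s=0}^{\min(i,j)}\frac{\ep_s\,q^{-ij}\,(q)_{i+j}}{(q)_{i-s}(q)_{j-s}(q)_s}\,e_{i+j-s}(k).
\]
\end{lemma}

\begin{proof}
We may assume $i\ge j$. Taking $J=j$ and $(x_1,x_2,x_3)=(q^{i-k},q^{i+k+1},q^{i+1})$ in \eqref{PS} gives
\[
(q^{-k},q^{k+1})_j=(q^{-i},q^{i+1})_j\sum_{\nu=0}^j\frac{(q^{-j},q^{i-k},q^{i+k+1})_\nu}{(q,q^{i+1},q^{i-j+1})_\nu}q^\nu.
\]
Multiply by $e_i(k)q^j/(q)_j$ and note that $e_i(k)(q^{i-k},q^{i+k+1})_\nu q^\nu/(q^{i+1})_\nu=e_{i+\nu}(k)$. The result follows on writing $\nu=j-s$ and using $(q^{-n})_l=(-1)^lq^{\binom l2-nl}(q)_n/(q)_{n-l}$ twice.
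\end{proof}

\begin{lemma}\label{tele}
For $a=q$ and $L\ge1$,
\[
\sum_{k=0}^{L-1}(q^{-k}-q^{k+1})\,\wh h_k=-\sum_{n=0}^{L-1}\frac{(q^{-L},q^L)_{n+1}}{(q)_{n+1}}q^{n+1}h_n.
\]
\end{lemma}

\begin{proof}
The coefficient of $h_n$ on the left telescopes, because
\[
(q^{-k-1},q^{k+1})_{n+1}-(q^{-k},q^k)_{n+1}=-q^{-1}(1-q^{n+1})(q^{-k}-q^{k+1})(q^{-k},q^{k+1})_n.\qedhere
\]
\end{proof}

For the explicit families we instead fix the root of unity and let $a$ be an indeterminate.

\begin{lemma}\label{spectral}
Let $q$ be a primitive $N$th root of unity and put $f_n=\ep_n^{-1}(a/q)^nw_{N-1-n}$ for $0\le n<N$. Then
\[
S_m(w_n\mid g_n;a,q)=\frac1{1-a^N}\sum_{k=0}^{N-1}(q^{-k}-aq^k)\big(a^kq^{k^2}\big)^{m-1}\wh f_{N-1-k}\,\wh g_k,
\]
where $\wh g$ is relative to $a$ and $\wh f$ is relative to $q^2/a$. Moreover,
\begin{equation}\label{wf}
\text{if}\quad w_n=\frac{(x_1,x_2,x_3)_n}{(u,v)_n}q^n\ \text{ with }\ qx_1x_2x_3=auv,\quad\text{then}\quad f_n=\frac{w_{N-1}\,(q^2/u,q^2/v)_n}{(q^2/x_1,q^2/x_2,q^2/x_3)_n}.
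\end{equation}
\end{lemma}

\begin{proof}
By \eqref{SB} and Lemma \ref{Bailey} we may take $m=1$. Let $\lambda_k=q^{-k}+aq^k$, so that $\lambda_k-\lambda_s=(q^{-k}-q^{-s})(1-aq^{k+s})$. For $0\le i,j,k<N$ we then have
\begin{equation}\label{Newton}
e_j(k;a)=\frac{\ep_j}{(q)_j}\prod_{s=0}^{j-1}(\lambda_k-\lambda_s),\qquad e_i(N-1-k;q^2/a)=\frac{\ep_i(q/a)^i}{(q)_i}\prod_{s=N-i}^{N-1}(\lambda_k-\lambda_s),
\end{equation}
and
\[
\prod_{0\le s<N,\ s\ne k}(\lambda_k-\lambda_s)=\frac{N(1-a^N)}{q^{-k}-aq^k}.
\]
Hence the coefficient of $f_ig_j$ on the right-hand side of the lemma is
\[
\frac{N\ep_i\ep_j(q/a)^i}{(q)_i(q)_j}\sum_{k=0}^{N-1}\frac{R(\lambda_k)}{\prod_{s\ne k}(\lambda_k-\lambda_s)},\qquad R(\lambda)=\prod_{s=0}^{j-1}(\lambda-\lambda_s)\prod_{s=N-i}^{N-1}(\lambda-\lambda_s).
\]
If $i+j\ge N$, every $R(\lambda_k)$ is zero. Otherwise Lagrange interpolation shows that the sum over $k$ is the coefficient of $\lambda^{N-1}$ in $R$. So only $i+j=N-1$ contributes, and by \eqref{refl} the contribution is $\ep_i(q/a)^if_ig_j=w_jg_j$. Finally, \eqref{wf} is the second relation in \eqref{refl} applied to each factor of $w_{N-1-n}$.
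\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{finite}}
We first express $T_m$ in terms of the $A_k$ alone. For particular Bailey pairs, formulas involving a derivative at a root of unity are the main tool of \cite{DL}. The use of a single reversed Bailey pair as a weight occurs in \cite[Section 2]{LOS}. Write $\theta=q\frac{\mathrm d}{\mathrm dq}$.

\begin{proposition}\label{trace}
Let $(f,g,d)$ be a datum, let $\zeta^d$ have order $N$, and let $L$ be a positive multiple of $N$ such that $f_n$ and $g_n$ have no pole at $\zeta$ for $n<L$. Then
\[
T_m(\zeta)=-\frac1{L^2}\,\theta\bigg(\sum_{k=0}^{L-1}A_k\,q^{d(m-1)k(k+1)}\bigg)\bigg|_{q=\zeta}.
\]
\end{proposition}

\begin{proof}
We work in base $Q=q^d$ with $a=Q$. Let $G=B^{m-1}g$ and
\[
h_n=\sum_{\substack{0\le i,j\le n\\ s=i+j-n\ge0}}\ep_s(Q)\,Q^{-ij}\,(Q^{n+1};Q)_s\,\frac{(Q;Q)_n}{(Q;Q)_{n-i}(Q;Q)_{n-j}(Q;Q)_s}\,f_iG_j.
\]
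By Lemmas \ref{product} and \ref{Bailey} we have $\wh h_k=\wh f_k\wh G_k=Q^{(m-1)k(k+1)}\wh f_k\wh g_k$. The fraction above is a $Q$-multinomial coefficient, so $h_n$ has no pole at $\zeta$ for $n<L$. When $n=N-1$, the factor $(Q^{n+1};Q)_s$ vanishes at $\zeta$ unless $s=0$. For $s=0$ the coefficient of $f_iG_j$ at $\zeta$ is $\ep_j(\zeta^d)$, by \eqref{refl}. Comparing with \eqref{T} and \eqref{SB}, we find that
\[
h_{N-1}(\zeta)=T_m(\zeta).
\]

Now Lemma \ref{tele} gives
\begin{equation}\label{cn}
d\sum_{k=0}^{L-1}A_k\,Q^{(m-1)k(k+1)}=\sum_{n=0}^{L-1}c_nh_n,\qquad c_n=-\frac{(Q^{-L},Q^L;Q)_{n+1}}{(Q;Q)_{n+1}}Q^{n+1}.
\end{equation}
The order of vanishing of $c_n$ at $\zeta$ is $2\lfloor n/N\rfloor+2-\lfloor(n+1)/N\rfloor$, which is at least $2$ unless $n=N-1$. In the remaining case,
\[
\frac{c_{N-1}}{1-Q^L}=-\frac{1-Q^{-L}}{1-Q^N}\cdot\frac{(Q^{1-L},Q^{1+L};Q)_{N-1}}{(Q;Q)_{N-1}}Q^N\longrightarrow\frac LN\cdot N=L\qquad(q\to\zeta).
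\]
Since $\theta(1-Q^L)=-dL$ at $\zeta$, applying $\theta$ to the right-hand side of \eqref{cn} gives $-dL^2h_{N-1}(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Proposition \ref{trace} with $L=\operatorname{lcm}(N,N')$.

We prove (ii) and (iii) together, with $c(\zeta)=1$ in case (ii). Let $\mathcal L$ be the given set of $\ell$, and put $\mu=rd$ and $\mu'=r'd'$. Below, $p>p_0$ is a prime not dividing $2\mu\mu'$ and $\zeta$ has order $p$, so that $N=N'=p$. By the first formula in \eqref{Newton}, for $0\le k<p$ the numbers $\wh f_k(\zeta)$ and $\wh g_k(\zeta)$ depend only on $\zeta^{-dk}+\zeta^{d(k+1)}$. Therefore
\begin{equation}\label{anti}
A_{p-1-k}(\zeta)=-A_k(\zeta)\qquad(0\le k<p).
\end{equation}
Proposition \ref{trace} with $L=p$ shows that $T_{r\ell+1}(\zeta)=U(\ell)+\ell V(\ell)$, where $U$ and $V$ have period $p$ and
\begin{equation}\label{V}
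V(\ell)=-\frac{\mu}{p^2}\sum_{k=0}^{p-1}k(k+1)A_k(\zeta)\zeta^{\mu k(k+1)\ell}=\frac\mu p\sum_{k=0}^{(p-3)/2}(p-2k-1)A_k(\zeta)\zeta^{\mu k(k+1)\ell}.
\end{equation}
In the last step we paired $k$ with $p-1-k$ and used \eqref{anti}. The characters $\ell\mapsto\zeta^{\mu k(k+1)\ell}$ in the final sum are distinct. Define $V'$ in the same way from the second datum.

Call $p$ \emph{good} if $V=c(\zeta)V'$ for every $\zeta$ of order $p$, and \emph{bad} otherwise. If $p$ is bad, then on some residue class modulo $p$ the difference $T_{r\ell+1}(\zeta)-c(\zeta)T'_{r'\ell+1}(\zeta)$ is a nonconstant linear function of $\ell$. This class contains at most one element of $\mathcal L$. By the Chinese remainder theorem, the upper density of $\mathcal L$ is at most $\prod(1-1/p)$, taken over any finite set of bad primes. Hence
\begin{equation}\label{bad}
\sum_{p\text{ bad}}\frac1p<\infty.
\end{equation}
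Fix $k_0$ with $A_{k_0}\ne0$. Then $A_{k_0}(\zeta)\neq0$ whenever $p$ is large.

We next show that $\mu=\mu'$. Let $\Delta_k=\mu'^2+4\mu\mu'k(k+1)$. A congruence $\mu k(k+1)\equiv\mu'j(j+1)\pmod p$ implies that $\Delta_k\equiv\mu'^2(2j+1)^2\pmod p$. Suppose that $\Delta_k$ is not a perfect square. Then it is a quadratic nonresidue for a set of primes of Dirichlet density $1/2$, and by \eqref{bad} infinitely many of these are good. For such a prime $p>2k+1$, the $k$th character in \eqref{V} does not occur in $V'$, and so $A_k(\zeta)=0$. Having infinitely many zeros, the rational function $A_k$ is zero.

On the other hand, \eqref{anti} shows that $A_{p-1-k_0}\ne0$ for every large prime $p$. So $\Delta_{p-1-k_0}$ is a perfect square for every large prime $p$. The equation $\Delta_k=s^2$ is the same as
\[
s^2-\mu\mu'(2k+1)^2=\mu'(\mu'-\mu).
\]
If $\mu\ne\mu'$, this has only $O(\log K)$ solutions with $0\le k\le K$. Indeed, it has finitely many if $\mu\mu'$ is negative or a square, and otherwise it is a generalized Pell equation. There are far more primes than this below $K$, so $\mu=\mu'$.

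We may now compare coefficients in $V=c(\zeta)V'$. This gives $A_k(\zeta)=c(\zeta)A'_k(\zeta)$ for every good $p>2k+1$. Taking $k=k_0$, we see that $A'_{k_0}\ne0$ and that $c(\zeta)=C(\zeta)$ for all large good $p$, where $C=A_{k_0}/A'_{k_0}$. There are infinitely many good primes, so $A_k=CA'_k$ for all $k$, and $C=1$ in case (ii).
\end{proof}

For Theorem \ref{finite} we use the Habiro ring $\mathcal H=\varprojlim\mathbb Z[q]/((q)_n)$. Habiro \cite[Sections 5 and 6]{Ha1} proved that an element of $\mathcal H$ is zero if its Taylor series at $q=1$ is zero, and also if it vanishes at the roots of unity of infinitely many prime orders.

\begin{proof}[Proof of Theorem \ref{finite}]
Because of the divisibility assumption, the upper bounds in the two multisums may be removed, and their difference is then an element $E_\ell$ of $\mathcal H$. Fix $j\ge1$ and work modulo $(q-1)^j$. Only $n<j$ contributes to \eqref{SB}, so $B$ may be replaced by a triangular $j\times j$ matrix whose diagonal entries are powers of $q$. Then $B-I$ is nilpotent, and the entries of $B^{r\ell}=\sum_i\binom{r\ell}{i}(B-I)^i$ are polynomials in $\ell$. The same applies to the second sum. Thus every Taylor coefficient of $E_\ell$ at $q=1$ is a polynomial in $\ell$. By assumption $E_\ell=0$ for infinitely many $\ell$. So these polynomials vanish identically, and $E_\ell=0$ for all $\ell$.
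\end{proof}

Here is an illustration of Theorem \ref{main}(i) in which $d\geq1$ is any odd integer. Let $Q=q^d$ and $g_n=\ep_nq^{-dn}(q)_n\qb{d+n}{2n+1}$. We claim that at every root of unity
\begin{equation}\label{oddd}
S_{dm+(d+1)/2}\big((q)_n\mid g_n;q\big)=d\,S_m\big((Q;Q)_n\mid1;Q\big).
\end{equation}
The $q$-binomial theorem gives the classical Bailey pair $\alpha_k=\ep_k(x^{-k}-x^{k+1})/(1-q)$, $\beta_n=(x)_{n+1}(q/x)_n/(q)_{2n+1}$ relative to $q$. For $x=Q$ it shows, by \eqref{inv}, that $(q^{-k}-q^{k+1})\wh g_k=Q^{-k}-Q^{k+1}$. The transforms of $1/(q)_n$ and of the constant sequence $1$ relative to $q$ are $\ep_k$ and $\ep_k^2$, by the $q$-Chu--Vandermonde sum. So the data
\[
\big(1/(q)_n,\ B^{(3d-1)/2}g,\ 1\big)\qquad\text{and}\qquad\big(1/(Q;Q)_n,\ d,\ d\big)
\]
both have $A_k=(Q^{-k}-Q^{k+1})\ep_k^{3d}$. Taking $r=d$, $r'=1$ and $\ell=m-1$ and using \eqref{ST} gives \eqref{oddd} at roots of order prime to $d$. Both sides lie in $\mathcal H$, so they agree at all roots.

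\section{Proofs of Theorems \ref{seven} and \ref{five} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{seven}]
Let $w',g'$ be the weight and seed on the left, and $w,g$ those on the right. Put $x=tuv/q^2$ and $K=t^{N-1}(u,v)_{N-1}/(tu,tv)_{N-1}$. We claim that for every sequence $h$,
\begin{equation}\label{adj}
\sum_{n=0}^{N-1}w'_n(B_{b,c}h)_n=K\sum_{j=0}^{N-1}w_jh_j.
\end{equation}
Let $J=N-1-j$, so that $q^{j+1}=q^{-J}$. Writing $n=j+s$ and applying \eqref{PS}, the coefficient of $h_j$ on the left is
\[
\frac{(x,b,c)_j(tq)^j}{(tu,tv)_j}\sum_{s=0}^J\frac{(q^{-J},t,xq^j)_s}{(q,tuq^j,tvq^j)_s}q^s=\frac{(x,b,c)_j(tq)^j}{(tu,tv)_j}\cdot\frac{(uq^j,q^2/v)_J}{(tuq^j,q^2/tv)_J}.
\]
Reversing the products gives $(q^2/v)_J/(q^2/tv)_J=t^J(vq^j)_J/(tvq^j)_J$. So the coefficient equals $Kw_j$, which proves \eqref{adj}.

Now take $h=B^{m-1}g$. By Lemma \ref{Bailey} and \eqref{seed} we have $B_{b,c}h=B^{m-1}g'$, and the theorem follows from \eqref{SB}.
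\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Let $M$ be the order of $q^2$, and let $w$ and $W$ be the weights on the left and right. Put
\[
g_n=\frac{(y,z)_n}{(-a)_n(yzq;q^2)_n},\qquad G_n=\frac{(y,z;q^2)_n}{(-a)_{2n}(yzq;q^2)_n},\qquad H_n=\frac{(yq,zq;q^2)_n}{(-aq)_{2n}(yzq;q^2)_n}.
\]
We transform $g$ relative to $a$ in base $q$, and $G$ and $H$ relative to $a^2$ in base $q^2$. Singh's quadratic transformation \cite[(III.21)]{GR} states that
\[
\sum_{n=0}^k\frac{(q^{-k},aq^k,y,z)_n\,q^n}{(q,-a)_n(yzq;q^2)_n}=\sum_{n=0}^k\frac{(q^{-2k},a^2q^{2k},y,z;q^2)_n\,q^{2n}}{(q^2,-a,-aq,yzq;q^2)_n},
\]
that is, $\wh g_k=\wh G_k$. Call the common value $P_k$. In base $q^2$, \eqref{seed} with $(b,c,t)=(-a,-aq,q)$ says that $H=B_{-a,-aq}G$. So Lemma \ref{Bailey} gives
\[
\wh H_k=\frac{1+a}{q^{-k}+aq^k}P_k.
\]
These identities specialize to roots of unity, since the $e_n(k)$ are Laurent polynomials in $q$.

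Let an asterisk denote the substitution $(a,y,z)\mapsto(q^2/a,q^2/u,q^2/v)$. By \eqref{wf}, the sequence $f$ attached to $w$ in base $q$ is $w_{N-1}g^*$, and the one attached to $W$ in base $q^2$ is $W_{M-1}G^*$. By Lemma \ref{spectral}, the two multisums in the theorem are therefore
\begin{equation}\label{two}
\frac{w_{N-1}}{1-a^N}\Sigma_N\quad\text{and}\quad\frac{(1+a)W_{M-1}}{1-a^{2M}}\Sigma_M,\quad\text{where}\quad\Sigma_L=\sum_{k=0}^{L-1}(q^{-k}-aq^k)\big(a^kq^{k^2}\big)^{2m-2}P^*_{L-1-k}P_k.
\end{equation}
From $(x)_N=1-x^N$ we obtain
\[
(1+a)(-aq)_{2M-2}=\frac{1-a^{2M}}{1-a^N}(-a)_{N-1},\qquad (u)_{N-1}=\frac{1-u^N}{1-u/q},\qquad (uq^2;q^2)_{M-1}=\frac{1-u^M}{1-u}.
\]
So the ratio of the two prefactors in \eqref{two} is
\begin{equation}\label{ratio}
\frac{(q-u)(q-v)}{q(1-u)(1-v)}\cdot\frac{(1-u^M)(1-v^M)\,(uv/q;q^2)_{N-1}}{(1-u^N)(1-v^N)\,(uv/q;q^2)_{M-1}}.
\end{equation}
If $N$ is odd, then $M=N$ and we are done.

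Let $N=2M$, so that $q^M=-1$. The second fraction in \eqref{ratio} is now $(1+u^Mv^M)/\big((1+u^M)(1+v^M)\big)$, and it remains to compare $\Sigma_N$ with $\Sigma_M$. We have
\[
P_k=\sum_{n\geq0}\qb kn_{q^2}\ep_n(q^2)\,q^{-2nk}(a^2q^{2k};q^2)_n\,G_n.
\]
For $0\le k,n<M$ the $q$-Lucas theorem gives $\qb{k+M}{n}_{q^2}=\qb{k+M}{n+M}_{q^2}=\qb kn_{q^2}$. Replacing $n$ by $n+M$ multiplies $\ep_n(q^2)$, $(a^2q^{2k};q^2)_n$ and $G_n$ by
\[
-1,\qquad 1-a^N\qquad\text{and}\qquad\frac{(1-y^M)(1-z^M)}{(1-a^N)(1+y^Mz^M)},
\]
respectively. Hence for $0\le k<M$,
\[
P_{k+M}=\gamma P_k,\qquad \gamma=1-\frac{(1-y^M)(1-z^M)}{1+y^Mz^M}=\frac{y^M+z^M}{1+y^Mz^M}.
\]
Likewise $P^*_{k+M}=\gamma^*P^*_k$, where $\gamma^*=(u^M+v^M)/(1+u^Mv^M)$. The terms of $\Sigma_N$ with $k<M$ therefore add up to $\gamma^*\Sigma_M$. Replacing $k$ by $k+M$ multiplies $(q^{-k}-aq^k)(a^kq^{k^2})^{2m-2}$ by $-a^{N(m-1)}$, so the other terms add up to $-a^{N(m-1)}\gamma\,\Sigma_M$. This gives the stated value of $\kappa$.
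\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In Theorem \ref{seven} take $t=\eta^2$, $b=c=v=q/\eta$, $u=xq^2/\eta$ and $z=0$, and replace $y$ by $yq/\eta^2$. Then $a=q$. As $\eta\to0$, the weight and seed on the left tend to $(xq)_nq^n$ and $(yq)_n$, those on the right tend to $x^{-n}(xq)_n$ and $y^n/\ep_n$, and the constant tends to $x^{N-1}/q$. This is \eqref{DL12}.

Next use Theorem \ref{seven} in base $q^2$, whose order we again call $M$. Take $(t,b,c,z)=(q,-q,-q^2,0)$, replace $y$ by $yq$, and let $u,v\to\infty$. The result is $qY_m(y)=q^{1-M}Z_m(y)$. Since $q^M=(-1)^{N-1}$, this is the first identity in \eqref{XYZ}. If instead $N$ is odd and we take $t=b=y=q$, $c=q^2$, $u=v=0$ and $z\to\infty$, we obtain \eqref{newC2}.

Finally, in Theorem \ref{five} take $a=q$ and $z=0$, replace $y$ by $yq$, and let $u,v\to\infty$. The two multisums tend to $X_{2m-1}(y)$ and $qY_m(y)$. The constant tends to $1/q$ for odd $N$ and to $y^{N/2}/q$ for even $N$. This is the second identity in \eqref{XYZ}.
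\end{proof}

For $N=2M$, the sum $Y_m(1)$ is written in \cite{DL} with upper bound $N-1$ rather than $M-1$. As remarked there, this makes no difference, for the following reason. If $n_1\ge M$, then $(q^2;q^2)_{n_1}=0$. If $n_i<M\le n_{i+1}$ for some $i$, then either $n_{i+1}-n_i<M$ and $\qb{n_{i+1}}{n_i}_{q^2}=0$, or else $(-q^{2n_1+2})_{2n_m-2n_1}$ has at least $N$ consecutive factors and vanishes.

\end{document}
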